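\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\TE}{\widetilde{E}}
\newcommand{\TF}{\widetilde{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{~$\square$\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Rectangle diagrams for Lusztig cones\\[2mm] and the Pieri rule}

\vspace*{8mm}
{\bf Abstract}\\[1mm]
\parbox[t]{4.9in}{
Each spanning vector of a Lusztig cone of type $A$ is the string of a
canonical basis element. Marsh proved Carter's conjecture that the Lusztig
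parameter of this element can be read from a diagram of overlapping
rectangles. We give a short proof. Multiplicity one in the Pieri rule
shows that the element is determined by its weight and by upper bounds on
the functions $\varepsilon_i$ and $\varepsilon_i^*$. One telescoping sum
shows that the rectangle parameter satisfies these conditions.

\medskip
{\bf Keywords:} canonical basis, crystal, Lusztig cone, partial quiver,
Pieri rule.}
\end{center}

\section{Introduction}

Let $\B$ be the canonical basis of the negative part $U^-$ of the quantized
enveloping algebra of type $A_n$. A reduced expression $\ii$ for the longest
element $w_0$ of the Weyl group labels $\B$ in two ways, by Lusztig's PBW
parameters and by Kashiwara's strings. The passage between the two is
piecewise-linear and is usually hard to carry out.

While studying monomials in $\B$, Lusztig~\cite{Ltight} attached a cone
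$C_\ii$ to $\ii$. Marsh~\cite{Mcones} showed that this cone is simplicial,
and labelled its spanning vectors by the integers $1,\ldots,n$ and by certain
partial quivers; see also B\'edard~\cite{Bed}. The vector labelled $P$ is the
string of an element $b_P\in\B$ which does not depend on $\ii$
\cite[Theorem 4.4]{M}. The main result of~\cite{M}, Theorem 6.3 there, confirms
a conjecture of Carter. It gives the Lusztig parameter of $b_P$ for
$$\jj=(n,\ n-1,n,\ n-2,n-1,n,\ \ldots,\ 1,2,\ldots,n)$$
in terms of Carter's diagram of rectangles $D(P)$.

The proof in~\cite{M} writes $b_P$ as a monomial in the Kashiwara operators
and applies these one at a time by Reineke's rule~\cite{R}. A long case
analysis controls the intermediate parameters. Marsh and Reineke~\cite{MR}
later used the same rule to show that, for quiver-compatible $\ii$, the
reparametrization is linear on a cone containing $C_\ii$. The work nearest
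to our point of view is that of Caldero, Marsh and Morier-Genoud~\cite{CMM}.
Using geometric lifting, they obtain the spanning vectors in every finite
type as strings of extremal elements twisted by the Kashiwara and
Sch\"utzenberger involutions. The weight $\mu$ below already occurs in their
construction.

Here we prove Marsh's theorem without applying any operator to a Lusztig
parameter. In Section~4 we show that $b_P$ is the only element of its weight
satisfying certain bounds $\varepsilon_i\leq\lambda_i$ and
$\varepsilon_i^*\leq\mu_i^*$. In Section~5 we write the rectangle rule as a
formula, and in Section~6 we check the weight and the bounds on that formula.
All reduced expressions are treated at once, so independence of $\ii$ needs
no braid moves. Nor do we assume that $C_\ii$ lies in the string cone.

The proof quotes only the general facts in Section~2. The principle that
bounds on $\varepsilon_i$ and $\varepsilon_i^*$ count tensor product
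multiplicities is classical (see~\cite{BZ}); what we add is its use to
recognize $b_P$. The monomial description~\cite[Theorem 5.3]{M} is no longer
needed, but we recover it in Section~7.

\section{Crystals and parametrizations}

Put $N=n+1$ and $k=n(n+1)/2$, and let $[p,q]=\{p,p+1,\ldots,q\}$. The weight
lattice is spanned by $e_1,\ldots,e_N$, with $\sum e_p=0$. The positive roots
are $\alpha_{pq}=e_p-e_q$ for $p<q$, the simple roots are
$\alpha_i=\alpha_{i,i+1}$, and $\varpi_i=e_1+\cdots+e_i$, with $\varpi_0=0$.
For a weight $\nu$ we write $\nu_i=(\nu,\alpha_i)$ and $\nu^*=-w_0\nu$, so
that $\nu_i^*=\nu_{N-i}$. The Weyl group is $W=S_N$.

Given a reduced expression $\ii=(i_1,\ldots,i_k)$ for $w_0$, put
$\sigma_t=s_{i_1}\cdots s_{i_t}$. Each positive root occurs once among the
$\alpha^t=\sigma_{t-1}\alpha_{i_t}$, so we may index the coordinates of $\N^k$
by positive roots. For a weight $\nu$, put $\nu^{(t)}=-\sigma_t^{-1}\nu$.
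Then $\nu^{(0)}=-\nu$, $\nu^{(k)}=\nu^*$, and
\begin{equation}\label{walk}
(\nu^{(t)},\alpha_{i_t})=(\nu,\alpha^t),\qquad
\nu^{(t-1)}=s_{i_t}\nu^{(t)}=\nu^{(t)}-(\nu,\alpha^t)\alpha_{i_t}.
\end{equation}

\noindent{\bf Crystals and strings}\\
We identify $\B$ with the crystal $B(\infty)$~\cite{K91,L2}. Let
$\varepsilon_i(b)$ be the largest $a$ with $\TE_i^ab\neq0$, and let
$\varepsilon_i^*(b)=\varepsilon_i(b^*)$, where $*$ is the antiautomorphism of
$U^-$ fixing each $F_i$. The {\em string} of $b$ in direction $\ii$ is given by
$a_1=\varepsilon_{i_1}(b)$, $a_2=\varepsilon_{i_2}(\TE_{i_1}^{a_1}b)$, and so
on. It determines $b$, since $b=\TF_{i_1}^{a_1}\cdots\TF_{i_k}^{a_k}\cdot1$.

For $\nu$ dominant, let $B(\nu)$ be the crystal of the simple module of highest
weight $\nu$. For $x\in B(\nu)$, the largest $a$ with $\TF_i^ax\neq0$ is
$\varphi_i(x)=\varepsilon_i(x)+(\wt x)_i$. An element is {\em highest} if all
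$\TE_i$ kill it, and {\em lowest} if all $\TF_i$ do. The following standard
facts can be found in~\cite{K91} and~\cite[\S\S4, 8]{K95}.

\begin{theorem}\label{kash} (Kashiwara)\\
(i) For $\xi\in W\nu$ there is exactly one element $u_\xi\in B(\nu)$ of weight
$\xi$, called extremal. We have $\varepsilon_i(u_\xi)=\max(0,-\xi_i)$, and
$\TF_i^{\xi_i}u_\xi=u_{s_i\xi}$ if $\xi_i\geq0$. The only highest element is
$u_\nu$ and the only lowest element is $u_{w_0\nu}$. If $\nu$ is zero or
fundamental, then (in type $A$) every element is extremal.\\
(ii) Each connected component of $B(\nu)\otimes B(\nu')$ is isomorphic to some
$B(\nu'')$. Weights add, and
$$\TF_i(x\otimes y)=
\begin{cases}\TF_ix\otimes y&\text{if }\varphi_i(x)>\varepsilon_i(y),\\
x\otimes\TF_iy&\text{otherwise.}\end{cases}$$
Also $\varepsilon_i(x\otimes y)\geq\varepsilon_i(x)$, and $x\otimes y$ is
highest if and only if $x=u_\nu$ and $\varepsilon_i(y)\leq\nu_i$ for all $i$.\\
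(iii) There is an injection $\iota:B(\nu)\rightarrow\B$ which commutes with
the $\TE_i$ and satisfies $\wt\iota(x)=\wt x-\nu$. Its image consists of the
$b$ with $\varepsilon_i^*(b)\leq\nu_i$ for all $i$.
\end{theorem}

\noindent{\bf Lusztig parameters}\\
Each $b\in\B$ agrees in the crystal limit with exactly one element of the PBW
basis attached to $\jj$~\cite{L1}. The exponents of that element form the
{\em Lusztig parameter} of $b$. As in~\cite{M}, the convention is that
$\TF_{j_1}$ raises the first exponent. We display the parameter as a triangular
array $c$, in which
$$c(d,p)\ \text{ is the exponent at the root }\ \alpha_{p,\,p+N-d}
\qquad(1\leq p\leq d\leq n).$$
Thus row $d$ holds the $d$ roots of height $N-d$. Let $c'(d,p)=c(d,d+1-p)$ be
the mirror image of $c$, and set
$$f_{il}(c)=\sum_{d=i}^{l}c(d,i)-\sum_{d=i+1}^{l}c(d,i+1)
\qquad(1\leq i\leq l\leq n).$$

\begin{prop}\label{eps} (Reineke; Claxton and Tingley)\\
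If $b\in\B$ has Lusztig parameter $c$, then
\begin{gather*}
\varepsilon_i(b)=\max_l f_{il}(c),\qquad
\varepsilon_i^*(b)=\max_l f_{N-i,l}(c'),\\
-(\wt b)_i=f_{in}(c)+f_{N-i,n}(c').
\end{gather*}
\end{prop}

The first formula comes from the rule of~\cite{R} which is also the starting
point of~\cite{M}, and the second is its mirror image. Both are contained
in~\cite{CT}, where the PBW crystal is identified with the crystal of
multisegments. After the relabelling $i\mapsto N-i$, the two maxima count the
uncancelled left brackets in the two bracket words of~\cite[\S3.1]{CT}. The
third formula just says that
$(\alpha_{pq},\alpha_i)=(\delta_{p,i}-\delta_{p,i+1})+
(\delta_{q,i+1}-\delta_{q,i})$.

\section{The spanning vectors of a Lusztig cone}

A {\em minimal pair} $t<t'$ consists of two successive occurrences of the same
letter in $\ii$. It gives a linear form
$$\Delta_t(\av)=-a_t-a_{t'}+\sum_{t<p<t',\ |i_p-i_t|=1}a_p.$$
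The Lusztig cone $C_\ii$ is the subset of $\N^k$ where all $k-n$ of these forms
are nonnegative. Its {\em spanning vectors}~\cite{Mcones} are the basis dual to
the $k$ forms $\Delta_t$ and $a_{\alpha_1},\ldots,a_{\alpha_n}$. We recall
their labels $P$, and attach some data to each label.

Consider first the vector dual to $\Delta_s$. Put $m=i_s$ and
$J=\sigma_s[1,m]$. In the wiring diagram of $\ii$, the set $J$ consists of the
wires passing above the chamber between crossings $s$ and $s'$, so its
complement is the chamber set of~\cite{M}. Form a word with positions
$1,\ldots,N$, numbered from the right, having $R$ at the positions in $J$ and
$L$ elsewhere. Erase the first and last maximal runs of equal letters. The
remaining letters orient an interval of the edges $2,\ldots,n$ of the Dynkin
diagram. This is the {\em partial quiver} $P$ labelling the vector, and the
remaining runs are its {\em components}, of type $L$ or $R$. Note that $P$
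determines $J$. Let $\chi$ be the indicator function of $J$, and define weights
$\gamma,\lambda,\mu$ by
$$\gamma=\sum_{p\in J}e_p,\qquad
\lambda_d=\max(\gamma_d,0),\qquad\mu_d=\max(-\gamma_d,0).$$

The vector dual to $a_{\alpha_j}$ has label $P=j$. For it we take
$J=\emptyset$, $\chi=0$, $s=m=0$, $\gamma=0$ and $\lambda=\mu=\varpi_j$.

In either case we call $P$ a {\em label of $\ii$} and write $\av(P,\ii)$ for the
spanning vector. The data $J,m,\lambda,\mu$ depend on $P$ alone, the weights
$\lambda$ and $\mu$ are dominant, $|J|=m$, and
\begin{equation}\label{data}
\lambda-\mu=\gamma=\sigma_s\varpi_m,\qquad
\lambda_d-\mu_d=\chi(d)-\chi(d+1).
\end{equation}
Since $\sigma_s^{-1}\alpha^t$ is a negative root exactly when $t\leq s$, we have
\begin{equation}\label{signs}
\gamma^{(s)}=-\varpi_m,\qquad(\gamma,\alpha^t)\leq0\ \ (t\leq s),\qquad
(\gamma,\alpha^t)\geq0\ \ (t>s).
\end{equation}

Formulas for the spanning vectors are known~\cite{Mcones,CMM}. The form we need
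can be checked directly.

\begin{lemma}\label{span}
The coordinates of $\av(P,\ii)$ are
$$a_t=\min\{(\lambda,\alpha^t),(\mu,\alpha^t)\}=
\begin{cases}(\lambda,\alpha^t)&\text{if }t\leq s,\\
(\mu,\alpha^t)&\text{if }t>s.\end{cases}$$
\end{lemma}

\pf The two expressions agree by~(\ref{signs}). We evaluate the $k$ forms on
the vector $\av$ which they define. First,
$a_{\alpha_d}=\min(\lambda_d,\mu_d)$ is $0$ if $P$ is a partial quiver, and is
$\delta_{dj}$ if $P=j$.

Next, put $\theta(t)=\lambda^{(t)}+\varpi_m$ for $t\leq s$ and
$\theta(t)=\mu^{(t)}$ for $t\geq s$. These agree at $t=s$ by~(\ref{signs}).
By~(\ref{walk}) we have $\theta(t)-\theta(t-1)=a_t\alpha_{i_t}$, and the number
$\kappa_t=(\theta(t),\alpha_{i_t})-a_t$ is $1$ if $t\leq s$ and $i_t=m$, and
$0$ otherwise. For a minimal pair $t<t'$,
$$\kappa_t-\kappa_{t'}
=a_{t'}-a_t-\sum_{t<p\leq t'}a_p(\alpha_{i_p},\alpha_{i_t})=\Delta_t(\av).$$
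Hence $\Delta_t(\av)=\delta_{ts}$, as required.\epf

\section{A characterization of the elements $b_P$}

The idea is to descend along $\ii$ through one component of a tensor product.
At step $s$ the second factor reaches the bottom of its crystal, and from then
on only the first factor can move. This accounts for the two cases in
Lemma~\ref{span}.

\begin{theorem}\label{char}
For each label $P$ there is exactly one $b\in\B$ such that
\begin{equation}\label{cond}
\wt b=\varpi_m-\lambda-\mu^*,\qquad
\varepsilon_i(b)\leq\lambda_i,\quad\varepsilon_i^*(b)\leq\mu_i^*
\quad(1\leq i\leq n).
\end{equation}
Call it $b_P$. Whenever $P$ is a label of $\ii$, the string of $b_P$ in
direction $\ii$ is $\av(P,\ii)$.
\end{theorem}

\pf We apply Theorem~\ref{kash} to $B(\mu^*)\otimes B(\varpi_m^*)$. A highest
element of weight $\lambda^*$ must be $u_{\mu^*}\otimes u_{\gamma^*}$. This
element is indeed highest, because
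$\varepsilon_i(u_{\gamma^*})=\max(0,\mu_i^*-\lambda_i^*)\leq\mu_i^*$. So
exactly one component $K$ is isomorphic to $B(\lambda^*)$, as the Pieri rule
predicts. Consequently the tensor product has exactly one lowest element $z_0$
of weight $-\lambda$.

If $x\in B(\mu^*)$ has weight $\varpi_m-\lambda$, then
$$\varphi_i(x)-\varepsilon_i(u_{-\varpi_m})=\varepsilon_i(x)-\lambda_i.$$
As $u_{-\varpi_m}$ is lowest, $x\otimes u_{-\varpi_m}$ is therefore lowest if
and only if $\varepsilon_i(x)\leq\lambda_i$ for all $i$. By
Theorem~\ref{kash}(iii), the solutions of~(\ref{cond}) are thus the elements
$\iota(x)$ with $x\otimes u_{-\varpi_m}=z_0$. It remains to compute $z_0$.

For $0\leq t\leq k$, let $z_t=x_t\otimes y_t$ be the extremal element of $K$ of
weight $\lambda^{(t)}$. Then $z_k=u_{\mu^{(k)}}\otimes u_{\gamma^{(k)}}$, and
by~(\ref{walk}),
$$\varepsilon_{i_t}(z_t)=0,\qquad z_{t-1}=\TF_{i_t}^{(\lambda,\alpha^t)}z_t.$$
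Here the exponent is the integer $(\lambda,\alpha^t)\geq 0$. Let $a_t$ be as in
Lemma~\ref{span}.

Suppose that $t>s$ and $z_t=u_{\mu^{(t)}}\otimes u_{\gamma^{(t)}}$. Then
$\varphi_{i_t}(x_t)=(\mu,\alpha^t)=a_t$, and $\varepsilon_{i_t}(y_t)=0$
by~(\ref{signs}). So $\TF_{i_t}$ acts $a_t$ times on the first factor and then
$(\gamma,\alpha^t)$ times on the second. This gives
$z_{t-1}=u_{\mu^{(t-1)}}\otimes u_{\gamma^{(t-1)}}$.

By descending induction we reach $y_s=u_{\gamma^{(s)}}=u_{-\varpi_m}$, which
every $\TF_i$ kills. The $z_t$ are nonzero, so for $t\leq s$ all
$(\lambda,\alpha^t)=a_t$ operators act on the first factor. Hence
$z_0=x_0\otimes u_{-\varpi_m}$, and $\iota(x_0)$ is the unique solution
of~(\ref{cond}). Finally, for every $t$ we have
$x_{t-1}=\TF_{i_t}^{a_t}x_t$ and
$\varepsilon_{i_t}(x_t)\leq\varepsilon_{i_t}(z_t)=0$. So the string of $x_0$,
and hence of $\iota(x_0)$, is $(a_1,\ldots,a_k)$.\epf

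\section{Rectangles in coordinates}

We now recall Carter's construction from~\cite[Definitions 5.1, 6.1]{M}.

\begin{definition}\label{rect}\rm
Let $Y$ be a component of a partial quiver $P$, occupying the edges
$[d'+1,d]$. Its rectangle $\rho(Y)$ stands on a corner and has $d'$ rows of
$N-d$ numbers, each row running down and to the right. The top number is $1$
for type $L$ and $d-d'+1$ for type $R$. A step down to the left or to the right
adds $1$.

The diagram $D(P)$ is formed by overlaying these rectangles. Reading $P$ from
left to right, we match left corners when type $L$ is followed by type $R$, and
right corners when $R$ is followed by $L$. The sides of the rectangles cut
$D(P)$ into boxes, which form bands parallel to the rows. The {\em central line}
separates the bands with an odd number of boxes from those with an even number.
Of the two parts into which it cuts $\rho(Y)$, we keep the one containing the
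right corner for type $L$, and the left corner for type $R$. If there is only
one rectangle we keep all of it. For $P=j$, the diagram is the single rectangle
with $d'=d=j$.

Each row $p,p+1,\ldots,q-1$ that is kept gives the root $\alpha_{pq}$. Let
$S(P)$ be the set of these roots, and let $v(P)\in\N^k$ be its indicator vector,
with the roots ordered by $\jj$.
\end{definition}

Put $h(d)=|J\cap[1,d]|$ and $g(d)=d-h(d)$. These count the letters $R$ and $L$
in positions $1,\ldots,d$.

\begin{lemma}\label{array}
Written as a triangular array, $v(P)$ is
\begin{equation}\label{formula}
c(d,p)=\begin{cases}\mu_d&\text{if }p\leq h(d),\\
\lambda_d&\text{if }p>h(d).\end{cases}
\end{equation}
\end{lemma}

\pf For $P=j$, both arrays have ones in row $j$ and zeros elsewhere. Let $P$ be
a partial quiver. Let $d_0<\cdots<d_r$ be the indices with $\gamma_d\neq0$, and
put $d_{-1}=0$. From right to left, the components of $P$ are
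$Y_l=[d_{l-1}+1,d_l]$ for $1\leq l\leq r$. We have $h(d_l)=h(d_{l-1})$ for
type $L$, and $g(d_l)=g(d_{l-1})$ for type $R$.

Let $x$ increase down to the left and $y$ down to the right, and write the
number $x+y$ at the point $(x,y)$. We may take
\begin{equation}\label{coords}
\begin{gathered}
\rho(Y_l)=X(d_{l-1})\times Z(d_l),\quad\text{where}\\
X(d)=[1-h(d),\,g(d)],\qquad Z(d)=[h(d),\,n-g(d)].
\end{gathered}
\end{equation}
Indeed, this rectangle has the required size and the required top number
$1-h(d_{l-1})+h(d_l)$. If $l<r$, it shares with $\rho(Y_{l+1})$ its left corner
$(g(d_{l-1}),h(d_l))$ when $Y_l$ has type $R$, and its right corner
$(1-h(d_{l-1}),n-g(d_l))$ when $Y_l$ has type $L$.

As $l$ increases, $X(d_l)$ grows and $Z(d_l)$ shrinks, each at one end at a
time. So the bands are given by $x\in X(d_{l-1})\setminus X(d_{l-2})$ for
$1\leq l\leq r$. The $l$th band meets just $\rho(Y_l),\ldots,\rho(Y_r)$, and has
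$r-l+1$ boxes. If $Y_l$ has type $L$, the run $[d_{l-2}+1,d_{l-1}]$ consists of
$R$'s, so this band lies in $x\leq0$. If $Y_l$ has type $R$, it lies in $x>0$.
Since the types alternate, the central line runs between $x=0$ and $x=1$. The
part of $\rho(Y_l)$ that we keep is $x\leq0$ for type $L$ and $x>0$ for type
$R$. This is also correct when $r=1$.

Write $d=d_l$. Row $x$ of $\rho(Y_l)$ gives $\alpha_{p,p+N-d}$ with $p=x+h(d)$.
For type $L$ we have $(\lambda_d,\mu_d)=(0,1)$ and we keep $1\leq p\leq h(d)$.
For type $R$ we have $(\lambda_d,\mu_d)=(1,0)$ and we keep $h(d)<p\leq d$. This
is~(\ref{formula}) for $d=d_1,\ldots,d_r$. The other rows of~(\ref{formula})
vanish. For $d=d_0$ this is because either $h(d)=d$ and $\mu_d=0$, or $h(d)=0$
and $\lambda_d=0$. For the remaining $d$ we have $\lambda_d=\mu_d=0$.\epf

\noindent{\bf Example}\\
Take $n=5$ and $P=LRL-$. Then $J=\{1,2,4,6\}$, $\lambda=\varpi_2+\varpi_4$ and
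$\mu=\varpi_3+\varpi_5$. With a bar after position $h(d)$ of row $d$, the array
is
$$\begin{array}{c}
0\ |\\ 0\quad0\ |\\ 1\quad1\ |\ 0\\ 0\quad0\quad0\ |\ 1\\
1\quad1\quad1\ |\ 0\quad0
\end{array}$$
So $S(P)=\{\alpha_{14},\alpha_{25},\alpha_{46},\alpha_{12},\alpha_{23},
\alpha_{34}\}$, in agreement with~\cite[\S6]{M}.

\section{The Lusztig parameters}

We can now prove the main theorem of~\cite{M}.

\begin{theorem}\label{main} (Marsh)\\
Let $\ii$ be any reduced expression for $w_0$, and let $P$ be a label of $\ii$,
either a partial quiver or an integer $j\in[1,n]$. Then $\av(P,\ii)$ is the
string of an element $b_P\in\B$ which does not depend on $\ii$. The Lusztig
parameter of $b_P$ with respect to $\jj$ is $v(P)$.
\end{theorem}

\pf Let $b\in\B$ have the Lusztig parameter $c$ given by~(\ref{formula}). By
Theorem~\ref{char} and Lemma~\ref{array}, it is enough to show that $b$
satisfies~(\ref{cond}).

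Extend~(\ref{formula}) to $p=d+1$, so that $c(i,i+1)=\lambda_i$. The difference
$c(d,i)-c(d,i+1)$ is $\mu_d-\lambda_d$ if $h(d)=i$, and is $0$ otherwise. Since
$h(d)=i$ forces $d\geq i$, equation~(\ref{data}) gives
$$f_{il}(c)=\lambda_i-\sum_{d\leq l,\ h(d)=i}\bigl(\chi(d)-\chi(d+1)\bigr).$$
If the range of summation is not empty, it is an interval $[p,q]$ in which $p$
is the $i$th smallest element of $J$. The sum then telescopes to
$1-\chi(q+1)\geq0$. When $l=n$, we have $q+1\in J$ unless $q=n$ and
$N\notin J$. So for $l=n$ the sum is $1$ if $i=m$ and $N\notin J$, and is $0$
otherwise. Thus
$$f_{il}(c)\leq\lambda_i,\qquad
f_{in}(c)=\lambda_i-\delta_{im}(1-\chi(N)).$$

The mirror image $c'$ is again of the form~(\ref{formula}), with $J$ replaced
by its complement and with $\lambda$ and $\mu$ exchanged. This substitution
preserves the second identity in~(\ref{data}), so the same calculation gives
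$$f_{N-i,l}(c')\leq\mu_{N-i},\qquad
f_{N-i,n}(c')=\mu_{N-i}-\delta_{im}\chi(N).$$
By Proposition~\ref{eps} we have $\varepsilon_i(b)\leq\lambda_i$,
$\varepsilon_i^*(b)\leq\mu_i^*$ and
$(\wt b)_i=\delta_{im}-\lambda_i-\mu_i^*$. These are the
conditions~(\ref{cond}).\epf

\section{The rectangle monomials}

Nothing above depends on this section. We include it so that the other use of
rectangles in~\cite{M} is also covered. The argument is that
of~\cite[Theorem 5.3]{M}, written in the coordinates~(\ref{coords}).

Give a position of $D(P)$ which lies in $t$ rectangles the multiplicity
$\lceil t/2\rceil$. Read the rows of $D(P)$ from left to right, beginning with
the bottom left row. Let $F(P)$ be the product obtained by writing the divided
power $F_i^{(a)}$ for a number $i$ of multiplicity $a$.

\begin{theorem} (Marsh)\\
Let $\ii$ be compatible with a quiver $Q$, let $P$ be a label of $\ii$, and let
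$\av=\av(P,\ii)$. Then $F_{i_1}^{(a_1)}\cdots F_{i_k}^{(a_k)}$ can be turned
into $F(P)$ by commutations alone. The corresponding monomials in the $\TF_i$
are therefore also equal.
\end{theorem}

\pf Regard $Q$ as a word in $L$ and $R$, with arbitrary letters in positions $1$
and $N$. Define $\bar h,\bar g,\bar X,\bar Z$ from this word as in Section~5.
By~\cite[\S4.4]{BFZ}, the wiring diagram of $\ii$ can be drawn in a square with
segments of slope $\pm1$. A wire with letter $L$ falls to the bottom and then
rises, and a wire with letter $R$ rises to the top and then falls. Wires $p<q$
cross while $p$ is falling and $q$ is rising, and the root at this crossing is
$\alpha_{pq}$.

Starting from the top right, the falling segments belong to the $R$ wires in
decreasing order and then the $L$ wires in increasing order. Starting from the
top left, the rising segments belong to the $R$ wires in increasing order and
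then the $L$ wires in decreasing order. We can therefore number the two families
consecutively, by $x$ and $y$, so that the wires $p\leq d$ fall along
$x\in\bar X(d)$ and the wires $q>d$ rise along $y\in\bar Z(d)$.

On the falling segment of wire $p$, the crossings begin at $y=\bar h(p)$. Their
letters in $\ii$ are $1,2,\ldots$ for an $R$ wire, where $x=1-\bar h(p)$, and
$p,p+1,\ldots$ for an $L$ wire, where $x=\bar g(p)$. So the letter at $(x,y)$ is
$x+y$. Ordering the crossings by decreasing $x$, and then by increasing $y$,
respects their order along each wire. It therefore changes $\ii$ only by
commutations.

If $P=j$, Lemma~\ref{span} shows that $\av$ is the indicator vector of
$\bar X(j)\times\bar Z(j)$, which is $D(j)$. Otherwise $Q$ agrees with $P$ on
the directed edges of $P$~\cite[\S3]{Mcones}, so $\bar h-h=g-\bar g$ is constant
on $[d_0,d_r]$. After one translation preserving $x+y$, (\ref{coords})
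identifies each $\rho(Y_l)$ with the crossings of wires $p\leq d_{l-1}$ and
$q>d_l$. Suppose that $[p,q-1]$ contains $u$ of $d_0,\ldots,d_r$. The crossing
of $p$ and $q$ then lies in $\max(u-1,0)$ rectangles, and has multiplicity
$\lfloor u/2\rfloor$. The signs of the $\gamma_{d_l}$ alternate, so
Lemma~\ref{span} gives $a_{\alpha_{pq}}=\lfloor u/2\rfloor$ as well.\epf

\begin{thebibliography}{99}

\bibitem{Bed} R.~B\'edard. On the spanning vectors of Lusztig cones.
{\em Represent. Theory}, {\bf 4} (2000), 306--329.

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky. Parametrizations of
canonical bases and totally positive matrices. {\em Adv. Math.}, {\bf 122}
(1996), 49--149.

\bibitem{BZ} A.~Berenstein and A.~Zelevinsky. Tensor product multiplicities,
canonical bases and totally positive varieties. {\em Invent. Math.}, {\bf 143}
(2001), 77--128.

\bibitem{CMM} P.~Caldero, B.~Marsh and S.~Morier-Genoud. Realisation of Lusztig
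cones. {\em Represent. Theory}, {\bf 8} (2004), 458--478.

\bibitem{CT} J.~Claxton and P.~Tingley. Young tableaux, multisegments, and PBW
bases. {\em S\'em. Lothar. Combin.}, {\bf 73} (2015), Article B73c.

\bibitem{K91} M.~Kashiwara. On crystal bases of the $q$-analogue of universal
enveloping algebras. {\em Duke Math. J.}, {\bf 63} (1991), 465--516.

\bibitem{K95} M.~Kashiwara. On crystal bases. In {\em Representations of Groups
(Banff, 1994)}, CMS Conf. Proc. {\bf 16} (1995), 155--197.

\bibitem{L1} G.~Lusztig. Canonical bases arising from quantized enveloping
algebras. {\em J. Amer. Math. Soc.}, {\bf 3} (1990), 447--498.

\bibitem{L2} G.~Lusztig. Canonical bases arising from quantized enveloping
algebras, II. {\em Progr. Theoret. Phys. Suppl.}, {\bf 102} (1990), 175--201.

\bibitem{Ltight} G.~Lusztig. Tight monomials in quantized enveloping algebras.
{\em Israel Math. Conf. Proc.}, {\bf 7} (1993), 117--132.

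\bibitem{Mcones} B.~Marsh. The Lusztig cones of a quantized enveloping algebra
of type $A$. {\tt arXiv:math/0008035}.

\bibitem{M} B.~Marsh. Rectangle diagrams for the Lusztig cones of quantized
enveloping algebras of type $A$. {\tt arXiv:math/0008040}.

\bibitem{MR} B.~Marsh and M.~Reineke. Canonical basis linearity regions arising
from quiver representations. {\tt arXiv:math/0209188}.

\bibitem{R} M.~Reineke. On the coloured graph structure of Lusztig's canonical
basis. {\em Math. Ann.}, {\bf 307} (1997), 705--723.

\end{thebibliography}
\end{document}
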